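\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The persistence exponent]{The persistence exponent for stationary Gaussian fields and the case of vanishing spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Persistence exponent, stationary Gaussian field, Gaussian correlation inequality}

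\begin{abstract}
Nakamura and Tsuji used self-convolution to extend the Gaussian correlation inequality to centered convex sets. We apply their argument to Slepian's problem on the existence of the persistence exponent. We prove that the exponent of a continuous stationary Gaussian field exists, in every dimension and at every level, whenever the spectral measure has a density at the origin, possibly zero or infinite. There is one exceptional case, in which we give a counterexample. We also express the exponent as a Moreau envelope. With no assumption at the origin, we show that the upper and lower exponents are those of a deterministic convex variational problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure $dx$. Throughout, $f$ is a nonzero, centered, stationary Gaussian field on $\G$ with continuous paths. For $T\in\N$ and $\ell\in\R$, the \textit{persistence probability} is
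$$
P_T(\ell):=\PP(f\ge \ell \text{ on } Q_T),\qquad Q_T:=[0,T)^d\cap\G .
$$
If $f$ consists of independent variables on $\Z^d$, then $P_T(\ell)=P_1(\ell)^{T^d}$. This suggests that the \textit{persistence exponent}
\begin{equation}\label{e:theta}
\theta(\ell):=-\lim_{T\to\infty}T^{-d}\log P_T(\ell)\in[0,\infty]
\end{equation}
should exist in great generality. When the covariance is nonnegative, Slepian's inequality makes $P_T(\ell)$ supermultiplicative, and the limit does exist. When the covariance changes sign, supermultiplicativity can fail badly. For example, the differences of an i.i.d.\ Gaussian sequence have $P_T(0)=1/(T+1)!$.

The problem of the existence of \eqref{e:theta} goes back to Slepian \cite{Sle}, and the first general bounds are due to Newell and Rosenblatt \cite{NR}. The exponent has been much studied in statistical physics \cite{BMS} and for random polynomials \cite{DPSZ}. For covariances of variable sign, exponential bounds were obtained in \cite{ABMO,FF}. Feldheim, Feldheim, and Nitzan \cite{FFN} showed that the order of decay is governed by the spectral measure near the origin. The closest result to ours is due to Feldheim, Feldheim, and Mukherjee \cite{FFM}. They proved that \eqref{e:theta} exists when $d=1$ and the spectral measure satisfies a logarithmic moment condition and has a \textit{positive} density at the origin. They also showed that the limit may fail to exist when there is no density at the origin.

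This leaves two questions which, as far as we know, have remained open. (i) Does the exponent exist when the density at the origin vanishes, and when $d\ge2$? (ii) What determines the exponential decay of $P_T(\ell)$ for an arbitrary field?

To answer them, let $\rho$ be the spectral measure, on $\widehat\G=\R^d$ or on the torus $\widehat\G=[-\frac12,\frac12)^d$, so that
$$
\E f(x)f(y)=\int e^{2\pi i\langle x-y,\xi\rangle}\,d\rho(\xi).
$$
Let $w$ be the density of the absolutely continuous part of $\rho$. For real $T>0$, put $\rho_T(B):=T^d\rho(B/T)$. We say that $\rho$ has \textit{density $v\in[0,\infty)$ at the origin} if $\rho_T\to v\,d\xi$ vaguely as $T\to\infty$, and density $v=\infty$ if $r^{-d}\rho(\{|\xi|\le r\})\to\infty$ as $r\to0$. For $d=1$ this just means that $\rho([-r,r])/2r\to v$.

Let $\cH$ be the closed linear span of the variables $f(x)$ in $L^2$. Our results are expressed through the function
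\begin{equation}\label{e:psi}
\psi(a):=-\lim_{T\to\infty}T^{-d}\log\inf_{Z\in\cH}\E\big[e^Z\one_{\{f\ge-a\text{ on }Q_T\}}\big].
\end{equation}
We shall prove that this limit exists for every field. The function $\psi$ is convex and nonincreasing, it is finite exactly on $(0,\infty)$, and it depends on $\rho$ only through $w$. The following theorem answers question (i).

\begin{theorem}\label{t:main}
Suppose that $\rho$ has density $v\in[0,\infty]$ at the origin, and let $\ell\in\R$. Unless $v=0$, $w=0$, and $\ell=0$ hold simultaneously, the limit \eqref{e:theta} exists and
\begin{equation}\label{e:formula}
\theta(\ell)=\inf_{a\in\R}\Big\{\frac{a^2}{2v}+\psi(a-\ell)\Big\}.
\end{equation}
The right-hand side is read as $\psi(-\ell)$ if $v=0$, and as $0$ if $v=\infty$.
\end{theorem}

The exception cannot be removed. In the Appendix we construct a process with $v=0$ and $w=0$ whose lower and upper exponents at level zero are $0$ and $\infty$. Formula \eqref{e:formula} has the following consequences.

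\begin{corollary}\label{c:main}
Suppose that $w\ne0$ and that $\rho$ has density $v$ at the origin. Then $\theta(\ell)>0$ if and only if $v<\infty$, and $\theta(\ell)<\infty$ if and only if $v>0$ or $\ell<0$. If $0<v<\infty$, then $\theta$ is convex and differentiable, and $\theta'$ is $\frac1v$-Lipschitz.
\end{corollary}

For instance, let $\rho$ be the uniform measure on a ball in $\R^d$. Then the nodal set of $f$ avoids $Q_T$ with probability $e^{-(\theta(0)+o(1))T^d}$, where $0<\theta(0)<\infty$.

For question (ii), recall that the Cameron--Martin space $H$ consists of the functions $h(x)=\E[Zf(x)]$, $Z\in\cH$, with $\|h\|^2=\E Z^2$. Define
$$
\cE_T(\ell):=\inf_{h\in H}\Big\{\frac12\|h\|^2+\int_{Q_T}\psi(h(x)-\ell)\,dx\Big\}.
$$

\begin{theorem}\label{t:general}
For every field $f$, if $\ell\ne0$ or $w\ne0$, then
$$
\liminf_{T\to\infty}\frac{-\log P_T(\ell)}{T^d}=\liminf_{T\to\infty}\frac{\cE_T(\ell)}{T^d},\qquad
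\limsup_{T\to\infty}\frac{-\log P_T(\ell)}{T^d}=\limsup_{T\to\infty}\frac{\cE_T(\ell)}{T^d}.
$$
In particular, $\theta(\ell)$ exists if and only if $T^{-d}\cE_T(\ell)$ converges in $[0,\infty]$.
\end{theorem}

The proofs rest on the idea of Nakamura and Tsuji \cite{NT} that a correlation inequality for even functions passes, by self-convolution and the central limit theorem, to centered ones. Persistence events are not centered, but the tilt $e^Z$ in \eqref{e:psi} centers them. The tilted probabilities turn out to be supermultiplicative whatever the signs of the correlations, and the failure for $P_T(\ell)$ itself is accounted for by a single Cameron--Martin shift. Mulgund \cite{Mul} previously centered half-lines by a tilt in his solution of the weak simplex conjecture. Balancing the cost of a shift against that of the fluctuations is classical in entropic repulsion \cite{BDZ}, and is also used in \cite{FFN,FFM}.

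When $d\ge2$, the behavior of $\rho$ at the origin may depend on the direction. The exponent exists in that case too.

\begin{theorem}\label{t:scaling}
Suppose that $\rho_T$ converges vaguely to a Radon measure $\rho_0$ on $\R^d$, and that $\ell\ne0$ or $w\ne0$. Then the limit \eqref{e:theta} exists and equals
\begin{equation}\label{e:Theta}
\Theta:=\inf_\phi\Big\{\frac12\int|\phi|^2\,d\rho_0+\int_{[0,1]^d}\psi(h_\phi(y)-\ell)\,dy\Big\}.
\end{equation}
Here $h_\phi(y):=\int e^{2\pi i\langle y,\xi\rangle}\phi(\xi)\,d\rho_0(\xi)$, and $\phi\in L^1(\rho_0)\cap L^2(\rho_0)$ ranges over the functions with $\phi(-\xi)=\overline{\phi(\xi)}$ and $h_\phi>\ell$ on $[0,1]^d$.
\end{theorem}

We add three remarks.
\begin{enumerate}
\item Theorem \ref{t:scaling} applies to a discrete partial derivative of the Gaussian free field on $\Z^d$, for which $d\rho_0=c\,\xi_1^2|\xi|^{-2}d\xi$.
\item For $d=1$ and $v>0$, under the moment condition, existence and the positivity criterion are due to \cite{FFM}. Our proofs do not use those results, and require only continuity of the paths.
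\item We do not compute $\psi$ in closed form. It is a limit, and also an infimum, of finite-volume quantities.
\end{enumerate}

In Section 2 we state the correlation inequality that replaces Slepian's, and we prove it in Section 3. Section 4 contains the construction of $\psi$ and the proof of Theorem \ref{t:general}. Theorems \ref{t:main} and \ref{t:scaling} are deduced in Section 5.

\section{The centered Gaussian correlation inequality}

Let $\gamma$ be the standard Gaussian measure on $\R^n$. Royen proved that symmetric convex sets are positively correlated under $\gamma$; see also \cite{LM,Mil}. Integration over level sets and induction give the following form.

\begin{theorem}[Royen \cite{Roy}]\label{t:Royen}
If $G_1,\dots,G_k:\R^n\to[0,\infty)$ are even and log-concave, then $\int\prod_iG_i\,d\gamma\ge\prod_i\int G_i\,d\gamma$.
\end{theorem}

Nakamura and Tsuji replaced symmetry by a condition on barycenters; see \cite{MNT} for further developments.

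\begin{theorem}[Nakamura and Tsuji \cite{NT}]\label{t:NT}
If $K_1,\dots,K_k\subset\R^n$ are convex and $\int_{K_i}x\,d\gamma=0$ for each $i$, then $\gamma(\bigcap_iK_i)\ge\prod_i\gamma(K_i)$.
\end{theorem}

An intersection of centered sets need not be centered, so Theorem \ref{t:NT} cannot be iterated from one scale to the next. We therefore build the centering into the quantity to be estimated.

\begin{definition}
Let $\cH$ be a closed subspace of $L^2(\PP)$ consisting of centered Gaussian variables. A \textit{convex event} is an event $A=\bigcap_{j\in\N}\{Z_j\ge b_j\}$ with $Z_j\in\cH$ and $b_j\in\R$. Its \textit{centered cost} is
$$
J(A):=-\log\inf_{Z\in\cH}\E[e^Z\one_A]\in[0,\infty].
$$
\end{definition}

Two properties are elementary.
\begin{itemize}
\item[(J1)] $J(A)$ is nonincreasing in $A$, and $J(A)\ge-\log\PP(A)$. Equality holds for symmetric events $\bigcap_j\{|Z_j|\le b_j\}$, since then $\E[e^Z\one_A]=\E[\one_A\cosh Z]$.
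\item[(J2)] If all the $Z_j$ lie in a closed subspace $\cH_0$, the infimum may be restricted to $\cH_0$. Indeed, the component $Z'$ of $Z$ orthogonal to $\cH_0$ only contributes the factor $\E e^{Z'}\ge1$. Hence $J$ does not depend on the ambient space, and $J(\bigcap_iA_i)=\sum_iJ(A_i)$ for finitely many events defined by mutually orthogonal subspaces.
\end{itemize}

For dependent events, one inequality survives.

\begin{theorem}\label{t:sub}
For any convex events $A_1,\dots,A_k$,
$$
J\Big(\bigcap_{i=1}^kA_i\Big)\le\sum_{i=1}^kJ(A_i).
$$
\end{theorem}

\section{Proof of Theorem \ref{t:sub}}

\subsection{Self-convolution}
Let $\mathcal F$ be the class of log-concave $F:\R^n\to[0,\infty)$ with $\int F\,d\gamma=1$ and $\int xF\,d\gamma=0$. The next proposition and its proof are taken in essence from \cite{NT}, where an exponential factor is carried through the iteration to treat sets with a common barycenter.

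\begin{proposition}\label{p:tilt}
For $F_1,\dots,F_k\in\mathcal F$ and $u\in\R^n$,
$$
I(u;F_1,\dots,F_k):=\int e^{\langle u,x\rangle}\prod_{i=1}^kF_i(x)\,d\gamma(x)\ge1 .
$$
\end{proposition}

\begin{proof}
For $F\in\mathcal F$, put
$$
\mathsf DF(s):=\int F\Big(\frac{s+t}{\sqrt2}\Big)F\Big(\frac{s-t}{\sqrt2}\Big)\,d\gamma(t).
$$
This function is log-concave by Pr\'ekopa's theorem \cite{Pre}. Also $\mathsf DF\,d\gamma$ is the law of $(X+X')/\sqrt2$, where $X,X'$ are independent with law $F\,d\gamma$. Thus $\mathsf DF\in\mathcal F$.

For fixed $s$, the integrand above is even and log-concave in $t$. The rotation invariance of $\gamma\otimes\gamma$ and Theorem \ref{t:Royen} give
\begin{align*}
I(u;F_1,\dots,F_k)^2
&=\int e^{\sqrt2\langle u,s\rangle}\int\prod_iF_i\Big(\frac{s+t}{\sqrt2}\Big)F_i\Big(\frac{s-t}{\sqrt2}\Big)\,d\gamma(t)\,d\gamma(s)\\
&\ge I(\sqrt2u;\mathsf DF_1,\dots,\mathsf DF_k).
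\end{align*}
After $j$ steps we obtain
\begin{equation}\label{e:iterate}
I(u;F_1,\dots,F_k)^{2^j}\ge\int_{\{\langle u,s\rangle\ge0\}}\prod_i\mathsf D^jF_i(s)\,d\gamma(s).
\end{equation}
Each measure $F_i\,d\gamma$ has a bounded density, mean zero, and a finite nondegenerate covariance. By the local central limit theorem \cite{BR}, the density of $\mathsf D^jF_i\,d\gamma$ converges uniformly to the centered Gaussian density with that covariance. By Fatou's lemma, the right-hand side of \eqref{e:iterate} has a positive lower limit. Taking $2^j$-th roots finishes the proof.
\end{proof}

\subsection{From functions to convex events}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Let $A^{(N)}$ be defined by the first $N$ constraints of a convex event $A$. For each $Z$ we have $\E[e^Z\one_{A^{(N)}}]\downarrow\E[e^Z\one_A]$, so $J(A^{(N)})\uparrow J(A)$. We may therefore assume that there are finitely many constraints. By (J2), we may then regard the $A_i$ as polyhedra $K_i$ in $(\R^n,\gamma)$, with
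$$
e^{-J(A_i)}=\inf_{u\in\R^n}\Lambda_i(u),\qquad\Lambda_i(u):=\int_{K_i}e^{\langle u,x\rangle}\,d\gamma(x).
$$
If $0\notin\operatorname{int}K_i$, then $K_i\subset\{\langle u,x\rangle\le0\}$ for some $u\ne0$. Thus $\Lambda_i(tu)\to0$ as $t\to\infty$, and $J(A_i)=\infty$, so there is nothing to prove.

Otherwise every $\Lambda_i$ tends to infinity at infinity and has a minimizer $u_i$. As $\nabla\Lambda_i(u_i)=0$, the function $F_i:=e^{\langle u_i,\cdot\rangle}\one_{K_i}/\Lambda_i(u_i)$ belongs to $\mathcal F$. For every $u$, Proposition \ref{p:tilt} gives
$$
\int_{\bigcap_iK_i}e^{\langle u,x\rangle}\,d\gamma=I\Big(u-\sum_iu_i;F_1,\dots,F_k\Big)\prod_i\Lambda_i(u_i)\ge\prod_ie^{-J(A_i)} .
$$
It remains to take the infimum over $u$.
\end{proof}

\section{Proof of Theorem \ref{t:general}}

\subsection{Preliminaries}
We use the following standard facts \cite{Bog,LT}. A continuous centered Gaussian field is uniformly smaller than any given $\delta>0$ on a bounded set with positive probability. If a continuous field is a sum of two independent centered Gaussian fields, both have continuous versions. Finally, the elements of $H$ are the real functions $h(x)=\int e^{2\pi i\langle x,\xi\rangle}\varphi\,d\rho$ with $\varphi\in L^2(\rho)$, and $\|h\|=\|\varphi\|_{L^2(\rho)}$. In particular they are continuous, and the average
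$$
\A_Rh(x):=R^{-d}\int_{x+Q_R}h(y)\,dy
$$
is a contraction on $H$. Here $R\in\N$, although we also allow real $R>0$ when $\G=\R^d$.

For a bounded set $S\subset\G$ and a function $m:S\to\R$, let $A_S(m):=\{f+m\ge0\text{ on }S\}$. This is a convex event: by continuity of $f$, it suffices to impose the constraint along a countable dense subset of the graph of $m$. Put
$$
\Phi_S(m):=-\log\PP(A_S(m)),\qquad J_S(m):=J(A_S(m)).
$$
We add a superscript when several fields are involved. Both quantities are nondecreasing in $S$, nonincreasing in $m$, and invariant under simultaneous translation of $S$ and $m$. By Theorem \ref{t:sub}, $J_S(m)$ is subadditive in $S$. Taking $Z=-tf(x_0)$ with $t\to\infty$ shows that
\begin{equation}\label{e:infinite}
J_S(m)=\infty\quad\text{if }m(x_0)\le0\text{ for some }x_0\in S .
\end{equation}

\begin{lemma}\label{l:dual}
The map $m\mapsto J_S(m)$ is convex, and
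\begin{equation}\label{e:dual}
\Phi_S(m)=\min_{h\in H}\Big\{\frac12\|h\|^2+J_S(m+h)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_g\in\cH$ correspond to $g\in H$. The Cameron--Martin formula reads
\begin{equation}\label{e:CM}
\E[e^{Z_g}\one_{A_S(m)}]=e^{\frac12\|g\|^2-\Phi_S(m+g)} .
\end{equation}
Hence
\begin{equation}\label{e:sup}
J_S(m)=\sup_{g\in H}\Big\{\Phi_S(m+g)-\frac12\|g\|^2\Big\}.
\end{equation}
The function $\Phi_S$ is convex, by Pr\'ekopa's theorem for finite $S$ and a monotone limit in general. So $J_S$ is convex. Applying \eqref{e:sup} to $m+h$ with $g=-h$ gives $\Phi_S(m)\le\frac12\|h\|^2+J_S(m+h)$ for every $h$.

For the converse we may assume that $\Phi_S(m)<\infty$. The functional $g\mapsto\E[Z_g\mid A_S(m)]$ is bounded on $H$, so it equals $\langle g,h\rangle$ for some $h\in H$. By \eqref{e:CM} and Jensen's inequality,
$$
\Phi_S(m+h+g)\le\Phi_S(m)-\langle h+g,h\rangle+\tfrac12\|h+g\|^2=\Phi_S(m)-\tfrac12\|h\|^2+\tfrac12\|g\|^2 .
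$$
Now \eqref{e:sup} gives $J_S(m+h)\le\Phi_S(m)-\frac12\|h\|^2$.
\end{proof}

\begin{lemma}\label{l:compare}
Let $f_1,f_2$ be continuous, centered, and jointly Gaussian, and let $\delta>0$. Then
\begin{equation}\label{e:close}
J_S^{f_1}(m+\delta)\le J_S^{f_2}(m)-\log\PP(|f_2-f_1|\le\delta\text{ on }S).
\end{equation}
If $f_2-f_1$ is independent of $f_1$, then $J_S^{f_1}(m+\delta)\le J_S^{f_2}(m)$.
\end{lemma}

\begin{proof}
Let $B:=\{|f_2-f_1|\le\delta\text{ on }S\}$, so that $J(B)=-\log\PP(B)<\infty$. Since $A_S^{f_2}(m)\cap B\subset A_S^{f_1}(m+\delta)\cap B$, Theorem \ref{t:sub} gives
$$
J\big(A_S^{f_1}(m+\delta)\cap B\big)\le J_S^{f_2}(m)+J(B).
$$
The left-hand side is at least $J_S^{f_1}(m+\delta)$. In the independent case it equals $J_S^{f_1}(m+\delta)+J(B)$ by (J2).
\end{proof}

We also need an approximation lemma, proved in the Appendix. For $d=1$, a version of its first part is in \cite{FFM}.

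\begin{lemma}\label{l:approx}
Let $\delta>0$.
\begin{enumerate}
\item If $w=0$, then $\log\PP(|f|\le\delta\text{ on }Q_T)=o(T^d)$.
\item If $w\ne0$, then $f$ has a jointly Gaussian coupling with a nonzero, continuous, centered, stationary field $f_1$ of compactly supported covariance such that $\PP(|f-f_1|\le\delta\text{ on }Q_T)\ge e^{-\delta T^d}$ for all large $T$.
\end{enumerate}
\end{lemma}

\subsection{The function $\psi$}

\begin{proposition}\label{p:psi}
The limit \eqref{e:psi} exists and equals $\inf_{R\in\N}R^{-d}J_{Q_R}(a)$. Moreover:
\begin{enumerate}
\item $\psi$ is convex and nonincreasing, infinite on $(-\infty,0]$, finite and continuous on $(0,\infty)$, and $\psi(a)\to0$ as $a\to\infty$.
\item $\psi$ depends only on $w$, and is nondecreasing in $w$.
\item If $w=0$, then $\psi=0$ on $(0,\infty)$. If $w\ne0$, then $\psi>0$ and $\psi(a)\to\infty$ as $a\downarrow0$.
\end{enumerate}
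\end{proposition}

\begin{proof}
Subadditivity gives $J_{Q_T}(a)\le\lceil T/R\rceil^dJ_{Q_R}(a)$, which proves the first assertion. Part (1) follows from Lemma \ref{l:dual}, from \eqref{e:infinite}, and from the bound
\begin{equation}\label{e:ball}
\psi(a)\le-R^{-d}\log\PP(|f|\le a\text{ on }Q_R),\qquad a>0,\ R\in\N,
\end{equation}
which comes from (J1). By Lemma \ref{l:approx}(1), this bound also settles the case $w=0$ of (3).

For (2), let $w\neq0$ and write $f=f_{\rm ac}+f_{\rm s}$, with independent summands given by the Lebesgue decomposition of $\rho$. Apply \eqref{e:close} in both directions, and Lemma \ref{l:approx}(1) to $f_{\rm s}$. We get $\psi^f(a+\delta)\le\psi^{f_{\rm ac}}(a)$ and $\psi^{f_{\rm ac}}(a+\delta)\le\psi^f(a)$, so $\psi^f=\psi^{f_{\rm ac}}$ by continuity. Increasing $w$ amounts to adding an independent field, and monotonicity follows from the second part of Lemma \ref{l:compare}.

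It remains to prove (3) for $w\ne0$. Restricting $f$ to $\Z^d$ does not increase $\psi$, and it periodizes $w$. By (2), we may thus assume that $\G=\Z^d$ and $d\rho=w\,d\xi$ with $0\le w\le1$. Put $N=T^d$. The covariance matrix $K$ of $f$ on $Q_T$ has eigenvalues in $[0,1]$ and trace $N\int w$.

The variable $\sum_{x\in Q_T}(f(x)+a)_-$ is a $\sqrt N$-Lipschitz function of a standard Gaussian vector. Its mean is $cN$, where $c=\E(f(0)+a)_->0$. By Gaussian concentration, it vanishes with probability at most $e^{-c^2N/2}$. Hence $\psi(a)\ge c^2/2$ by (J1).

Finally, let $a>0$ and $f_1=f+a\zeta$, where $\zeta$ is an independent field of i.i.d.\ standard Gaussians. By \eqref{e:close}, $\psi^{f_1}(2a)\le\psi(a)-\log\PP(|\zeta(0)|\le1)$. Take $Z=-\frac1{2a}\sum_{x\in Q_T}f_1(x)$ and bound the density of $f_1|_{Q_T}$ by its maximum. This gives
$$
\exp\big(-J^{f_1}_{Q_T}(2a)\big)\le(2ea)^N\det\big(2\pi(K+a^2I)\big)^{-1/2}.
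$$
Since $\log(1+\lambda a^{-2})\ge\lambda\log(1+a^{-2})$ for $\lambda\in[0,1]$, we conclude that
$$
\psi(a)\ge\frac12\log(1+a^{-2})\int w\,d\xi-C
$$
with an absolute constant $C$.
\end{proof}

\subsection{Lower bounds for the centered cost}
Subadditivity is an upper bound on $J$. Combined with convexity, it also gives a lower bound in terms of the mean of the barrier.

\begin{lemma}\label{l:average}
For continuous $m:\G\to\R$, $x\in\G$, and $R\in\N$,
$$
J_{x+Q_R}(m)\ge R^d\psi(\A_Rm(x)).
$$
\end{lemma}

\begin{proof}
Assume that $x=0$, and put $a=\A_Rm(0)$. By \eqref{e:infinite} we may assume that $a>0$. Let $m^\circ$ be the $R\Z^d$-periodic extension of $m|_{Q_R}$. For $u\in\G$, the cube $Q_L$ is covered by at most $(L/R+2)^d$ of the cubes $Rj-u+Q_R$, $j\in\Z^d$. Therefore
$$
J_{Q_L}\big(m^\circ(\cdot+u)\big)\le(L/R+2)^dJ_{Q_R}(m).
$$
Given $\varepsilon>0$, there is a finite set $U$ such that $|U|^{-1}\sum_{u\in U}m^\circ(\cdot+u)\le a+\varepsilon$ everywhere. For $\G=\Z^d$, take $U=Q_R$. For $\G=\R^d$, take $U=Q_R\cap N^{-1}\Z^d$ with $N$ large, so that the averages are Riemann sums for $a$.

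Monotonicity and convexity now give $J_{Q_L}(a+\varepsilon)\le(L/R+2)^dJ_{Q_R}(m)$. Divide by $L^d$, let $L\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

Next we show that these local bounds may be summed, up to a small error.

\begin{lemma}\label{l:local}
For $\delta\in(0,1)$ there is $R\in\N$ such that, for all large $T$ and all continuous $m$ that are positive on $Q_T$,
$$
\int_{Q_{T-R}}\psi(\A_Rm+\delta)\,dx\le(1+\delta)J_{Q_T}(m)+\delta T^d .
$$
\end{lemma}

\begin{proof}
If $w=0$, the left-hand side vanishes. Otherwise, take $f_1$ from Lemma \ref{l:approx}(2) with parameter $\eta=\delta/3$. By \eqref{e:close}, for large $T$ and all $a$,
\begin{equation}\label{e:transfer}
J^{f_1}_{Q_T}(m+\eta)\le J_{Q_T}(m)+\eta T^d,\qquad\psi(a+\eta)\le\psi^{f_1}(a)+\eta .
\end{equation}
Choose $D\in\N$ so that $\E f_1(x)f_1(y)=0$ whenever $|x-y|_\infty\ge D$. Fix $u\in Q_{R+D}$, and let $x$ range over $(u+(R+D)\Z^d)\cap Q_{T-R}$. The cubes $x+Q_R$ lie in $Q_T$, at mutual distance at least $D$. By (J2) and Lemma \ref{l:average},
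$$
R^d\sum_x\psi^{f_1}(\A_Rm(x)+\eta)\le J^{f_1}_{Q_T}(m+\eta).
$$
Integration over $u$ yields
$$
\int_{Q_{T-R}}\psi^{f_1}(\A_Rm+\eta)\,dx\le(1+D/R)^dJ^{f_1}_{Q_T}(m+\eta).
$$
Choose $R$ with $(1+D/R)^d\le1+\delta$ and apply \eqref{e:transfer}.
\end{proof}

\subsection{Comparison with the variational problem}
Assume from now on that $\ell\ne0$ or $w\ne0$. Fix $\varepsilon\in(0,\frac12)$ and $M>0$, and write $T':=\lfloor(1-\varepsilon)T\rfloor$. The next lemma lets us move a shift away from the singularity of $\psi$ at small cost.

\begin{lemma}\label{l:slater}
There is $c>0$, independent of $T$, with the following property. If some $h\in H$ satisfies
$$
\frac12\|h\|^2+\min\Big\{J_{Q_T}(h-\ell),\int_{Q_T}\psi(h-\ell)\,dx\Big\}\le MT^d,
$$
then there is $g\in H$ with $\|g\|^2\le8MT^d$ and $g-\ell\ge c$ on $Q_{T'}$.
\end{lemma}

\begin{proof}
The assumption implies $h\ge\ell$ on $Q_T$. Take $g=0$ if $\ell<0$, and $g=2h$ if $\ell>0$, with $c=|\ell|$. If $\ell=0$, take $g=\A_Rh$ with $R=T-T'\ge\varepsilon T$. Lemma \ref{l:average} or Jensen's inequality gives $\psi(g)\le M\varepsilon^{-d}$ on $Q_{T'}$. Since $w\ne0$, Proposition \ref{p:psi}(3) shows that $g\ge c$ there.
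\end{proof}

Abbreviate $\Phi_T:=-\log P_T(\ell)=\Phi_{Q_T}(-\ell)$ and $\cE_T:=\cE_T(\ell)$.

\begin{proposition}\label{p:compare}
For all sufficiently large $T$:
\begin{enumerate}
\item if $\Phi_T\le MT^d$, then $\cE_{T'}\le\Phi_T+\varepsilon T^d$;
\item if $\cE_T+1\le MT^d$, then $\Phi_{T'}\le\cE_T+\varepsilon T^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be as in Lemma \ref{l:slater}. We use a small parameter $\kappa\in(0,\frac12)$, to be chosen independently of $T$.

(1) By \eqref{e:dual}, there is $h\in H$ with $\Phi_T=\frac12\|h\|^2+J_{Q_T}(m)$, where $m=h-\ell$. By \eqref{e:infinite}, $m>0$ on $Q_T$. Take $g$ from Lemma \ref{l:slater}, and take $R$ from Lemma \ref{l:local} with $\delta=\kappa\min\{1,c/2\}$. The function $\tilde h:=(1-\kappa)\A_Rh+\kappa g$ satisfies
$$
\tilde h-\ell\ge(1-\kappa)(\A_Rm+\delta)+\kappa c/2\quad\text{on }Q_{T'}.
$$
For large $T$ we have $T'\le T-R$. By convexity and Lemma \ref{l:local},
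\begin{align*}
\cE_{T'}&\le\frac12\|h\|^2+\frac\kappa2\|g\|^2+\int_{Q_{T-R}}\psi(\A_Rm+\delta)\,dx+\kappa\psi(c/2)T^d\\
&\le\Phi_T+\kappa\big(5M+1+\psi(c/2)\big)T^d .
\end{align*}
This proves (1) if $\kappa$ is small.

(2) Choose $h\in H$ with $\frac12\|h\|^2+\int_{Q_T}\psi(m)\,dx\le\cE_T+1$, where $m=h-\ell$. Then $m\ge0$ on $Q_T$. Take $g$ from Lemma \ref{l:slater}.

The functions $r^{-d}J_{Q_r}(a)$ are nonnegative and nonincreasing in $a$. On $[\kappa c,\infty)$ they converge pointwise to $\psi$, which is continuous and vanishes at infinity, so the convergence there is uniform. Fix $r\in\N$ with
\begin{equation}\label{e:uniform}
J_{Q_r}(a)\le r^d(\psi(a)+\kappa)\quad\text{for all }a\ge\kappa c .
\end{equation}
Then fix $R\in\N$ such that $\lambda:=(1-\kappa)(R/(R+2r))^d\ge1-2\kappa$. Let $T$ be so large that $T'+3r+R\le T$, and put
$$
\tilde h:=(1-\kappa)\A_{R+2r}h+\kappa g .
$$
For $z\in r\Z^d\cap Q_{T'}$, let $S_z:=(z+Q_r)\cap Q_{T'}$ and $V_z:=z+(r,\dots,r)+Q_r$. If $x\in S_z$ and $y\in V_z$, then $y+Q_R\subset x+Q_{R+2r}\subset Q_T$. Since $m\ge0$ on $Q_T$, it follows that
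$$
\tilde h(x)-\ell\ge\lambda\A_Rm(y)+\kappa c .
$$
Note that $\kappa c\ge(1-\lambda)c/2$. By \eqref{e:uniform} and the convexity of $\psi$,
$$
J_{S_z}(\tilde h-\ell)\le r^d\big(\psi(\A_Rm(y))+2\kappa\psi(c/2)+\kappa\big),\qquad y\in V_z .
$$
Average over $y\in V_z$ and sum over $z$. The sets $S_z$ cover $Q_{T'}$, and the sets $V_z$ are disjoint and lie in $Q_{T-R}$. Theorem \ref{t:sub} and Jensen's inequality give
$$
J_{Q_{T'}}(\tilde h-\ell)\le\int_{Q_T}\psi(m)\,dx+\kappa\big(2\psi(c/2)+1\big)T^d .
$$
Since $\|\tilde h\|^2\le\|h\|^2+\kappa\|g\|^2$, formula \eqref{e:dual} yields
$$
\Phi_{T'}\le\cE_T+1+\kappa\big(4M+2\psi(c/2)+1\big)T^d .
$$
This proves (2) for small $\kappa$ and large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Suppose that the lower limit of one of the sequences $T^{-d}\Phi_T$ and $T^{-d}\cE_T$ is $\alpha<\infty$. By Proposition \ref{p:compare} with $M=\alpha+1$, the lower limit of the other is at most $(1-\varepsilon)^{-d}(\alpha+\varepsilon)$. The same holds for upper limits, because $T'$ takes every large integer value. Letting $\varepsilon\to0$ proves both identities.
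\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:scaling}}

\subsection{Proof of Theorem \ref{t:scaling}}
By Theorem \ref{t:general}, it suffices to show that $T^{-d}\cE_T\to\Theta$. After rescaling the frequency, each $h\in H$ can be written as
\begin{equation}\label{e:rescale}
h(x)=\int e^{2\pi i\langle x/T,\xi\rangle}\phi(\xi)\,d\rho_T(\xi),\qquad\|h\|^2=T^d\int|\phi|^2\,d\rho_T .
\end{equation}
The convergence of $\rho_T$ has two consequences. First, $\rho_0(sB)=s^d\rho_0(B)$ for $s>0$. Hence replacing $[0,1]^d$ by $[0,s]^d$ in the definition of $\Theta$ changes its value to $s^d\Theta$. Second, since $\rho$ is finite, there is a constant $C$ with
\begin{equation}\label{e:growth}
\rho_T(\{|\xi|\le r\})\le Cr^d\quad\text{for all }r,T>0 .
\end{equation}

\textit{The upper bound.} Convergence of $\phi$ in $L^1(\rho_0)$ implies uniform convergence of $h_\phi$. So the infimum in \eqref{e:Theta} may be restricted to continuous, compactly supported $\phi$. For such an admissible $\phi$ and large $T$, define $h_T\in H$ by \eqref{e:rescale}. By vague convergence and equicontinuity,
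$$
\sup_{x\in Q_T}|h_T(x)-h_\phi(x/T)|\to0,\qquad T^{-d}\|h_T\|^2\to\int|\phi|^2\,d\rho_0 .
$$
As $h_\phi-\ell$ has a positive minimum on $[0,1]^d$, we obtain $\limsup T^{-d}\cE_T\le\Theta$.

\textit{The lower bound.} Suppose that $T^{-d}\cE_T\to\alpha<\infty$ along a subsequence, and fix $\varepsilon\in(0,\frac12)$. Choose $h$ attaining $\cE_T$ within $1$, and take $g$ and $c$ from Lemma \ref{l:slater} with $M=\alpha+1$. Put
$$
R:=\lfloor\varepsilon T/d\rfloor,\qquad T'':=T'-dR,\qquad h_T:=(\A_R)^d\big((1-\kappa)h+\kappa g\big).
$$
For a small fixed $\kappa>0$ and large $T$, convexity and Jensen's inequality give
\begin{equation}\label{e:smoothed}
h_T-\ell\ge\kappa c\ \text{ on }Q_{T''},\qquad
\frac12\|h_T\|^2+\int_{Q_{T''}}\psi(h_T-\ell)\,dx\le(\alpha+\varepsilon)T^d .
\end{equation}
Let $\phi_T$ represent $h_T$ as in \eqref{e:rescale}. In the rescaled frequency, the multiplier of $\A_R$ has modulus at most $\min\{1,T/(2R|\xi|_\infty)\}$, for both choices of $\G$. The Cauchy--Schwarz inequality and \eqref{e:growth} give, uniformly in large $T$,
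$$
\int_{|\xi|>L}|\phi_T|\,d\rho_T\le C'\Big(\int_{|\xi|>L}|\xi|^{-2d}\,d\rho_T\Big)^{1/2}\le C''L^{-d/2}.
$$
The integrals over $\{|\xi|\le L\}$ are bounded for the same reasons. Thus the complex measures $\phi_T\,d\rho_T$ are tight and bounded in total variation. Along a further subsequence they converge weakly to a measure $\nu$, and their Fourier transforms converge locally uniformly.

For continuous, compactly supported $\chi$,
$$
\Big|\int\chi\,d\nu\Big|\le\|\chi\|_{L^2(\rho_0)}\liminf\|\phi_T\|_{L^2(\rho_T)} .
$$
Hence $d\nu=\phi\,d\rho_0$, with $\phi\in L^1(\rho_0)$ and $\int|\phi|^2\,d\rho_0\le\liminf T^{-d}\|h_T\|^2$. The function $h_\phi$ is real because every $h_T$ is, so $\phi(-\xi)=\overline{\phi(\xi)}$.

Since $T''/T\to1-2\varepsilon$, passing to the limit in \eqref{e:smoothed} shows that $\phi$ is admissible on $[0,1-2\varepsilon]^d$ and that $(1-2\varepsilon)^d\Theta\le\alpha+\varepsilon$. Letting $\varepsilon\to0$ completes the proof. \qed

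\subsection{Proof of Theorem \ref{t:main}}
First let $v=\infty$, and fix $a>\max\{\ell,0\}$. Put $B=\{|\xi|\le1/(6\sqrt d\,T)\}$ and
$$
h(x):=\frac{2a}{\rho(B)}\int_B\cos(2\pi\langle x,\xi\rangle)\,d\rho(\xi).
$$
Then $h\ge a$ on $Q_T$ and $\|h\|^2=4a^2/\rho(B)=o(T^d)$. By \eqref{e:dual}, the upper limit of $-T^{-d}\log P_T(\ell)$ is at most $\psi(a-\ell)$. Letting $a\to\infty$ gives $\theta(\ell)=0$.

Next let $v<\infty$, and suppose that $\ell\ne0$ or $w\ne0$. Theorem \ref{t:scaling} applies with $d\rho_0=v\,d\xi$. If $v=0$, then $h_\phi=0$ for every $\phi$, and $\Theta=\psi(-\ell)$. If $v>0$, Plancherel's theorem gives
$$
\int|\phi|^2\,d\rho_0=\frac1v\int_{\R^d}h_\phi^2\,dy .
$$
Minimizing pointwise on $[0,1]^d$, we see that $\Theta$ is at least the right-hand side of \eqref{e:formula}. For the reverse inequality, take $h_\phi=a\chi$ with $a>\ell$, where $\chi$ is smooth and compactly supported, equals $1$ on $[0,1]^d$, and has $\int\chi^2$ close to $1$.

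The remaining case is $0<v<\infty$, $w=0$, and $\ell=0$. We have just shown that $\theta(t)=t^2/2v$ for $t>0$. Since $P_T(0)\ge P_T(t)$, it follows that $\theta(0)=0$, in agreement with \eqref{e:formula}. \qed

\begin{proof}[Proof of Corollary \ref{c:main}]
The criteria for positivity and finiteness follow from \eqref{e:formula} and Proposition \ref{p:psi}. The function $b\mapsto\psi(-b)$ is proper, convex, and lower semicontinuous. For $0<v<\infty$, its Moreau envelope with parameter $v$ is
$$
\inf_b\Big\{\psi(-b)+\frac{(\ell-b)^2}{2v}\Big\}=\theta(\ell).
$$
Such an envelope is convex and has a $\frac1v$-Lipschitz derivative.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{l:approx}}
Let $s\in(0,1]$ if $\G=\R^d$. If $\G=\Z^d$, let $s=1$, so that $\A_s$ is the identity. In both cases
\begin{equation}\label{e:L2}
|\A_sg(x)|\le s^{-d/2}\|g\|_{L^2(x+Q_1)} .
\end{equation}

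(1) Let $K_T$ be the covariance operator of $f$ on $L^2(Q_T)$. Put $e_\xi(x)=T^{-d/2}e^{2\pi i\langle x,\xi\rangle}$ and $p_T(\xi)=\langle K_Te_\xi,e_\xi\rangle$. Then $p_T$ is a Fej\'er mean of $\rho$, so $p_T\,d\xi$ has mass $\rho(\widehat\G)$ and converges weakly to $\rho$.

The functions $e_\xi$, with $\xi$ in any fixed coset of $T^{-1}\Z^d$ in $\widehat\G$, form an orthonormal basis. Apply Hadamard's inequality in this basis and average over the cosets:
$$
T^{-d}\log\det(I+K_T)\le\int\log(1+p_T)\,d\xi .
$$
As $\rho$ is singular, it is carried by an open set $U$ of arbitrarily small Lebesgue measure. The integral over $U^c$ is at most $\int_{U^c}p_T\,d\xi$, which tends to $0$. The integral over $U$ is at most $\int_U\sqrt{p_T}\,d\xi\le(|U|\rho(\widehat\G))^{1/2}$. Therefore
$$
\E\exp\Big(-\frac12\int_{Q_T}f^2\,dx\Big)=\det(I+K_T)^{-1/2}=e^{-o(T^d)} .
$$
For $t>0$, the left-hand side is at most $\PP(\int_{Q_T}f^2\,dx\le tT^d)+e^{-tT^d/2}$. Hence this probability is also $e^{-o(T^d)}$.

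For $z\in\Z^d\cap Q_T$, put $Y_z=\int_{z+Q_1}f^2\,dx$. Fix $b>0$ and $\varepsilon\in(0,1)$. If $\sum_zY_z\le\varepsilon bT^d$, then at most $\varepsilon T^d$ sites have $Y_z>b$. There are at most $(e/\varepsilon)^{\varepsilon T^d}$ sets of sites of this size. So for one such set $W$,
$$
\PP(Y_z\le b\text{ for all }z\notin W)\ge(e/\varepsilon)^{-\varepsilon T^d}e^{-o(T^d)} .
$$
By Theorem \ref{t:sub} and (J1), imposing the symmetric conditions $Y_z\le b$ also for $z\in W$ multiplies this lower bound by a factor of at least $\PP(Y_0\le b)^{\varepsilon T^d}$. Letting $\varepsilon\to0$, we obtain $\PP(\max_zY_z\le b)=e^{-o(T^d)}$.

Apply this on $Q_{T+1}$ with small $b$. By \eqref{e:L2}, for each fixed $s$,
$$
\PP(|\A_sf|\le\delta/2\text{ on }Q_T)=e^{-o(T^d)} .
$$
Another application of Theorem \ref{t:sub} to symmetric events gives
$$
\PP(|f|\le\delta\text{ on }Q_T)\ge e^{-o(T^d)}\,\PP(|f-\A_sf|\le\delta/2\text{ on }Q_1)^{T^d}.
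$$
The last probability is $1$ on $\Z^d$. On $\R^d$ it tends to $1$ as $s\to0$, by continuity of $f$. This proves (1).

(2) Realize $f=f_{\rm ac}+f_{\rm s}$ with $f_{\rm ac}=q*\mathcal W$, where $\mathcal W$ is a white noise on $\G$, independent of $f_{\rm s}$, and $\hat q=\sqrt w$. Let $q_n$ be the restriction of $q$ to $\{|x|\le n\}$, and put $f_1:=\A_s(q_n*\mathcal W)$. This field is continuous, is jointly stationary with $f_{\rm ac}$, and has compactly supported covariance.

As $n\to\infty$, \eqref{e:L2} shows that $f_1\to\A_sf_{\rm ac}$ uniformly on $Q_1$, in probability. Choosing first $s$ and then $n$, we may arrange that $f_1\ne0$ and
$$
\PP(|f_{\rm ac}-f_1|\le\delta/2\text{ on }Q_1)\ge e^{-\delta/2}.
$$
By Theorem \ref{t:sub} and (J1), the corresponding probability on $Q_T$ is at least $e^{-\delta T^d/2}$. Applying (1) to $f_{\rm s}$ with $\delta/2$ finishes the proof. \qed

\subsection*{The exceptional case in Theorem \ref{t:main}}
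Let $d=1$, $N_1=4$, and $N_{k+1}=2^{N_k^2}$. With independent standard Gaussians $X_k,Y_k$, define
$$
f(x):=\sum_{k\ge1}\frac1{N_k}\Big(X_k\cos\frac{2\pi x}{N_k}+Y_k\sin\frac{2\pi x}{N_k}\Big).
$$
The spectral measure is atomic and $\rho([-r,r])\le2r^2$, so $w=0$ and $v=0$. Put $R_k=(X_k^2+Y_k^2)^{1/2}$ and $\tau_k=\sum_{j>k}R_j/N_j$. Then $\E\tau_k^2\le CN_{k+1}^{-2}$ and $\PP(R_k\le t)=1-e^{-t^2/2}$.

Take $T=N_k$. If $f\ge0$ on $Q_T$, then
$$
\frac{R_k}{2N_k}-\tau_k\le\Big|\frac1T\int_{Q_T}f(x)e^{2\pi ix/T}\,dx\Big|\le\frac1T\int_{Q_T}f\,dx\le\tau_k .
$$
As $R_k$ and $\tau_k$ are independent, $P_T(0)\le8N_k^2\,\E\tau_k^2\le8CT^24^{-T^2}$. Thus the upper exponent at level zero is $\infty$.

Now take $T=N_k/8$ with $k$ large. Suppose that $X_k\ge4$, $Y_k\ge0$, $\tau_k\le1/N_k$, and $R_j\le1/N_k$ for all $j<k$. On $Q_T$, the $k$-th term of $f$ then exceeds $2/N_k$, while the other terms sum to at most $2/N_k$ in modulus. These conditions are independent, so $P_T(0)\ge c\,(4N_k^2)^{-k}=e^{-o(T)}$. Thus the lower exponent is $0$, and $\theta(0)$ does not exist.

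\end{document}
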